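\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Clean Operator-Valued Measures]{On Clean Positive Operator-Valued Measures with More Outcomes than the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive operator-valued measure (POVM) on $\C^d$ is clean if it cannot be obtained from a POVM on $\C^d$ by an irreversible pre-processing. Buscemi, D'Ariano, Keyl, Perinotti and Werner classified the clean POVMs with $n\le d$ outcomes and left the case $n>d$ open. We show that a POVM with $d+1$ outcomes is clean if and only if its effects have rank one. For every $n>d$ we classify the locally clean POVMs by a linear condition on the ranges of the effects, and we prove that almost every POVM with sufficiently many singular effects is clean. We then show that the general problem has no efficient solution unless $\mathrm{P}=\mathrm{NP}$: deciding cleanness is complete for the universal theory of the reals, even for effects of rank at most two.
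\end{abstract}

\maketitle

A quantum measurement may be noisy only because a noisy channel has been placed in front of a better measurement. Buscemi, D'Ariano, Keyl, Perinotti and Werner \cite{BDKPW} called a POVM \emph{clean} when this is not the case, and posed the problem of classifying the clean POVMs on $\C^d$. They solved it when the number $n$ of outcomes is at most $d$, and they proved that POVMs with effects of rank one are always clean. Kahn \cite{Kahn} then solved it for POVMs in which each effect has rank one or is invertible, a class which includes all POVMs on $\C^2$. He gave an algorithm for recognizing the clean members of this class, and a sufficient condition in general. A different theory results if the better measurement may act on a larger space \cite{FFP}, \cite{HP}. We keep the original definition, for which the case $n>d\geq 3$ has, to our knowledge, remained open.

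Theorem~\ref{first} classifies the clean POVMs in the first open case, $n=d+1$. Theorem~\ref{local} gives a necessary condition for cleanness, valid for all $n>d$ and all ranks, and shows that it is equivalent to a local form of cleanness. Theorem~\ref{generic} treats generic POVMs with many outcomes. We do not give a list of all clean POVMs for general $n$. Instead, Theorem~\ref{hard} answers that question in the negative: unless $\mathrm{P}=\mathrm{NP}$, no criterion that can be tested in polynomial time exists once effects of rank two are allowed. Earlier hardness results of a related kind concern generators and roots of channels \cite{CEW}, \cite{BC}.

We write $M_d$ for the $d\times d$ complex matrices, $M_d^+$ for the positive semidefinite ones, and $e_1,\dots,e_d$ for the standard basis of $\C^d$. Vectors are columns, and inner products are linear in the first variable.

\begin{definition}
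A \emph{POVM} on $\C^d$ with $n$ outcomes is a tuple $P=(P_1,\dots,P_n)$ of nonzero elements of $M_d^+$, called \emph{effects}, whose sum is $I$. A \emph{channel} is a unital completely positive map $\Phi:M_d\to M_d$. Equivalently,
$$\Phi(X)=\sum_\alpha A_\alpha XA_\alpha^*,\qquad \sum_\alpha A_\alpha A_\alpha^*=I.$$
The $A_\alpha$ are called \emph{Kraus operators}, and $d^2$ of them always suffice.
\end{definition}

\begin{definition}
Let $P$ and $Q$ be POVMs on $\C^d$ with $n$ outcomes. We write $P\preceq Q$ if there is a channel $\Phi$ with $P=\Phi(Q)$, that is, $P_i=\Phi(Q_i)$ for all $i$. The POVM $P$ is \emph{clean} if $P\preceq Q$ implies $Q\preceq P$. It is \emph{locally clean} if this implication holds for all $Q$ in some neighborhood of $P$.
\end{definition}

\begin{proposition}\label{known}\cite{BDKPW}
Let $P$ be a POVM on $\C^d$ with $n$ outcomes.
\begin{enumerate}
\item If $n\le d$, then $P$ is clean if and only if $\|P_i\|=1$ for every $i$.
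\item If every $P_i$ has rank one, then $P$ is clean.
\end{enumerate}
\end{proposition}

Three elementary facts will be used repeatedly.

\textbf{(1)} If $P=\Phi(Q)$, then $\|P_i\|\le\|Q_i\|$. Also $A_\alpha Q_iA_\alpha^*\le P_i$, so every Kraus operator of $\Phi$ maps $\ran Q_i$ into $\ran P_i$.

\textbf{(2)} Let $\Psi(X)=\sum_\alpha K_\alpha XK_\alpha^*$, not necessarily unital. Suppose that $P_i=\Psi(R_i)$, where $R_i\in M_d^+$ and $T=\sum_iR_i$ is invertible. Then
$$Q_i=T^{-1/2}R_iT^{-1/2}$$
defines a POVM, and $P=\Phi(Q)$ for the channel with Kraus operators $A_\alpha=K_\alpha T^{1/2}$. Note that $A_\alpha A_\beta^*=K_\alpha TK_\beta^*$. This renormalization is a standard device; see \cite[proof of Theorem 5]{Gregg} for operator-valued measures and \cite[Theorem 12]{WC} for channels.

\textbf{(3)} Let $P'$ be the commutant of the effects of $P$, which is a $*$-algebra. Suppose that a channel $\Theta$ fixes $P$ and has a faithful invariant state. Then its Kraus operators $K_\alpha$ lie in $P'$, as one sees by applying the state to the identity
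$$\sum_\alpha [P_i,K_\alpha][P_i,K_\alpha]^*=\Theta(P_i^2)-P_i^2.$$

We start with the case of $d+1$ outcomes.

\begin{theorem}\label{first}
Let $P$ be a POVM on $\C^d$ with $d+1$ outcomes. Then $P\preceq Q$ for some POVM $Q$ on $\C^d$ with effects of rank one. Moreover, $P$ is clean if and only if each of its effects has rank one.
\end{theorem}

\begin{proof}
In the real space of $(d+1)$-tuples of Hermitian matrices, let $\mathcal D$ be the convex cone generated by the tuples
$$(v_1v_1^*,\dots,v_{d+1}v_{d+1}^*),\qquad v_1+\dots+v_{d+1}=0.$$
The generators of total trace one form a compact set, so $\mathcal D$ has a compact base and is closed. Let $\Delta$ be the set of tuples $(t_iP_i)_i$ with $t_i\geq0$ and $\sum_it_i=1$. We claim that $\Delta$ meets $\mathcal D$.

If not, the separation theorem gives Hermitian matrices $Y_i$ such that $\tr(Y_iP_i)<0$ for every $i$, while
$$\sum_i\langle Y_iv_i,v_i\rangle\geq0\quad\text{whenever}\quad\sum_iv_i=0.$$
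By the first condition there are vectors $w_i$ with $\langle Y_iw_i,w_i\rangle<0$. These $d+1$ vectors satisfy a nontrivial relation $\sum_i\lambda_iw_i=0$, and $v_i=\lambda_iw_i$ violates the second condition. The claim follows.

Thus $t_iP_i=\sum_\alpha v_{i\alpha}v_{i\alpha}^*$, where $\sum_iv_{i\alpha}=0$ for each $\alpha$. Adding zero terms, we may assume that there are at least $d$ indices $\alpha$. Put $c_i=\sqrt{t_i}$. If $c_i>0$, let $x_{i\alpha}=v_{i\alpha}/c_i$. If $c_i=0$, then all $v_{i\alpha}$ vanish, and we take any vectors $x_{i\alpha}$ with $\sum_\alpha x_{i\alpha}x_{i\alpha}^*=P_i$. We then have
$$P_i=\sum_\alpha x_{i\alpha}x_{i\alpha}^*\ \text{ for all }i,\qquad \sum_ic_ix_{i\alpha}=0\ \text{ for all }\alpha.$$

Let $W$ be the orthogonal complement of $c=(c_i)$ in $\C^{d+1}$, and let $q_i$ be the projection of the $i$th standard basis vector onto $W$. The operators $Q_i=q_iq_i^*$ sum to the identity of $W\cong\C^d$. The matrix with columns $x_{1\alpha},\dots,x_{d+1,\alpha}$ annihilates $c$, so its restriction $A_\alpha$ to $W$ satisfies $A_\alpha q_i=x_{i\alpha}$. Hence $\sum_\alpha A_\alpha Q_iA_\alpha^*=P_i$. In particular $q_i\neq0$, and summing over $i$ gives $\sum_\alpha A_\alpha A_\alpha^*=I$. So $P\preceq Q$.

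If $P$ is clean, then also $Q\preceq P$, and therefore
$$\sum_i\|P_i\|\geq\sum_i\|Q_i\|=d=\sum_i\tr P_i.$$
This forces every $P_i$ to have rank one. The converse is part of Proposition~\ref{known}.
\end{proof}

For larger $n$ we need to recognize when a pre-processing cannot be undone. The next lemma does this. Its use of a minimal idempotent together with the Schwarz inequality is in the spirit of Arveson's boundary theorem \cite{Arveson}.

\begin{lemma}\label{faithful}
Let $P$ be a locally clean POVM on $\C^d$ with $n>d$ outcomes.
\begin{enumerate}
\item[(a)] Every channel which fixes $P$ has a faithful invariant state.
\item[(b)] If $P=\Phi(Q)$ and $Q\preceq P$, then the Kraus operators of $\Phi$ satisfy $A_\alpha A_\beta^*\in P'$ for all $\alpha,\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be a channel fixing $P$. The Ces\`aro means of its powers converge to an idempotent channel $E$, which fixes $P$ and has the same invariant states as $\Theta$. Let $p$ be the support projection of the invariant state $d^{-1}\tr\circ E$. Every invariant state $\sigma$ satisfies $\sigma=\sigma\circ E\le\tr\circ E$, so $p$ is the largest support of an invariant state. Since $E(I-p)=0$, we have
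$$E(X)=E(pXp)\qquad(X\in M_d).$$
Choose $\Theta$ so that $p$ has the least possible rank. For (a) it suffices to prove that $p=I$.

We first show that if $Q\preceq P$ and $pQ_ip=pP_ip$ for all $i$, then every $Q_i$ commutes with $p$. Write $Q=\Lambda(P)$. Since $E(Q)=P$, the channel $E\Lambda E$ fixes $P$. Let $\sigma$ be an invariant state of $E\Lambda E$ with largest support. Then $\sigma\circ E=\sigma$, and hence also $\sigma\circ\Lambda E=\sigma$. The support of $\sigma$ lies under $p$, and by minimality it equals $p$. Now $\Lambda E(pQ_ip)=Q_i$, so the Schwarz inequality gives
$$\sigma\big((pQ_ip)^2\big)\geq\sigma(Q_i^2)=\sigma\big((pQ_ip)^2\big)+\sigma\big(pQ_i(I-p)Q_ip\big).$$
Thus $(I-p)Q_ip=0$, as required. In particular, every $P_i$ commutes with $p$.

Suppose that $H=p\C^d$ is a proper subspace. The operators $pP_ip$ are nonzero, because $E(pP_ip)=P_i$. By Naimark's theorem they are the compressions to $H$ of mutually orthogonal projections $\pi_1,\dots,\pi_n$, with sum the identity, on a space containing $H$. The subspaces $\pi_iH$ are nonzero, so their sum has dimension at least $n>d$. We can therefore find $j$ and $\eta\in H$ with $\pi_j\eta\notin H$, and a $d$-dimensional subspace $L$ containing $H$ and $\pi_j\eta$. Compress the $\pi_i$ to $L$, and identify $L$ with $\C^d$ by a unitary which is the identity on $H$. We obtain a POVM $S$ on $\C^d$ such that $pS_ip=pP_ip$ for all $i$, and $S_j$ does not commute with $p$.

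For $0<\varepsilon<1$ let $Q=(1-\varepsilon)P+\varepsilon S$. Then $P=E(Q)$. But $Q_j$ does not commute with $p$, so $Q\not\preceq P$. For small $\varepsilon$ this contradicts local cleanness, and (a) is proved.

For (b), write $Q=\Lambda(P)$, where $\Lambda$ has Kraus operators $B_\gamma$. The channel $\Phi\Lambda$ fixes $P$, so $A_\alpha B_\gamma\in P'$ by (a) and fact (3). Hence
$$A_\alpha A_\beta^*=\sum_\gamma(A_\alpha B_\gamma)(A_\beta B_\gamma)^*\in P'.\qedhere$$
\end{proof}

To a POVM $P$ we associate the algebra
$$\mathfrak A(P)=\{A\in M_d: A\ran P_i\subseteq\ran P_i\text{ for all }i\}.$$
Join two outcomes $i$ and $j$ if $P_iP_j\neq0$, and let $\kappa(P)$ be the number of components of the resulting graph. Summing the effects over each component gives operators $z_1,\dots,z_{\kappa(P)}$ with pairwise products zero and sum $I$. They are therefore projections, and they lie in $P'\subseteq\mathfrak A(P)$. Thus $\dim\mathfrak A(P)\geq\kappa(P)$, with equality exactly when the $z_b$ span $\mathfrak A(P)$.

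The first step in the proof below inverts a map close to the identity, an idea found in \cite{Kahn} and \cite[Theorem 11]{WC}.

\begin{theorem}\label{local}
For a POVM $P$ on $\C^d$ with $n>d$ outcomes, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ is locally clean.
\item[(ii)] $\dim\mathfrak A(P)=\kappa(P)$.
\item[(iii)] Every POVM $Q$ with $P\preceq Q$ which is sufficiently close to $P$ is unitarily equivalent to $P$.
\end{enumerate}
In particular, every clean POVM with $n>d$ outcomes satisfies \textup{(ii)}.
\end{theorem}

\begin{proof}
Assume (i), and let $A\in\mathfrak A(P)$. For $\varepsilon>0$ the map
$$\Psi(X)=X+\varepsilon AXA^*$$
preserves the real space of Hermitian matrices with range in $\ran P_i$. For small $\varepsilon$ it is invertible on this space, and $R_i=\Psi^{-1}(P_i)$ tends to $P_i$ as $\varepsilon\to0$. Since $P_i$ is positive definite on its range, $R_i\geq0$ for small $\varepsilon$. Also $T=\sum_iR_i$ tends to $I$. Fact (2) gives POVMs $Q$ which tend to $P$ and satisfy $P\preceq Q$. By (i) and Lemma~\ref{faithful}(b), both $T$ and $AT$ lie in $P'$ when $\varepsilon$ is small. Hence $A\in P'$, and $\mathfrak A(P)=P'$.

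Next let $z\in P'$ be a projection. Suppose that $zP_j$ and $(I-z)P_j$ are both nonzero for some $j$, and choose unit vectors $x$ and $y$ in their respective ranges. Both vectors lie in $\ran P_j$. Put
$$R_j=P_j+\varepsilon(xy^*+yx^*),\qquad R_i=P_i\quad(i\neq j).$$
These matrices are positive for small $\varepsilon$, and $\Psi(X)=zXz+(I-z)X(I-z)$ sends $R_i$ to $P_i$. As before, fact (2) and Lemma~\ref{faithful}(b) show that $zT(I-z)=\varepsilon xy^*$ lies in $P'$. Consequently $I-yy^*$ and $yx^*$ lie in $P'$. They are the Kraus operators of a channel which fixes $P$ and annihilates $yy^*$. Such a channel has no faithful invariant state, contrary to Lemma~\ref{faithful}(a).

Thus $zP_i$ is $0$ or $P_i$ for each $i$. The outcomes with $zP_i=P_i$ form a union of components, so $z$ is a sum of some of the $z_b$. As $P'$ is spanned by its projections, (ii) follows.

Now assume (ii). Let $Q^{(k)}\to P$ and $P=\Phi_k(Q^{(k)})$. For (iii) it suffices to show that some $Q^{(k)}$ is unitarily equivalent to $P$. Write each $\Phi_k$ with $d^2$ Kraus operators, and pass to a subsequence along which they converge. The limits are the Kraus operators of a channel fixing $P$. By fact (1) they lie in $\mathfrak A(P)$, the span of the $z_b$. Since this channel is unital, some linear combination of the limits is invertible.

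Fix $k$ so large that the same linear combination $B$ of the Kraus operators $A_\alpha$ of $\Phi_k$ is invertible, and that $Q=Q^{(k)}$ satisfies $\rank Q_i\geq\rank P_i$ for all $i$. By fact (1), $B\ran Q_i=\ran P_i$, and so $A_\alpha B^{-1}\in\mathfrak A(P)$. Write $A_\alpha=\sum_b\lambda_{\alpha b}z_bB$, and set
$$U=\sum_b\Big(\sum_\alpha|\lambda_{\alpha b}|^2\Big)^{1/2}z_bB.$$
Each $BQ_iB^*$ has its range in that of a single $z_b$, so $UQ_iU^*=\Phi_k(Q_i)=P_i$. Summing over $i$ shows that $U$ is unitary. This proves (iii), which clearly implies (i).
\end{proof}

\begin{example}
Let $R_i=e_ie_i^*\in M_3$ for $i=1,2,3$, and let $R_4$ be the projection onto the plane $x_1+x_2+x_3=0$. Put $T=\sum_iR_i$ and $P_i=T^{-1/2}R_iT^{-1/2}$. A diagonal matrix which preserves this plane is scalar, so $\mathfrak A(P)=\C I$. By Theorem~\ref{local}, $P$ is locally clean. By Theorem~\ref{first}, it is not clean. Thus $P$ has a strict improvement, but none close to $P$.
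\end{example}

When there are many outcomes, the picture is the opposite of that in Theorem~\ref{first}. Let $\mathcal M_r$ be the set of matrices of rank $r$ in $M_d^+$. It is a connected real analytic manifold of dimension $2dr-r^2$. We use the standard properties of semialgebraic sets and their dimension \cite{BCR}.

\begin{lemma}\label{thin}
Let $1\le r<d$, and let $\Phi$ be a channel which is not a unitary conjugation. Then $\Phi(M_d^+)\cap\mathcal M_r$ has dimension less than $\dim\mathcal M_r$.
\end{lemma}

\begin{proof}
Otherwise this semialgebraic set contains a nonempty open subset $O$ of $\mathcal M_r$. Such a subset spans $M_d$, so $\Phi$ is invertible. The positive matrices of rank less than $r$ form a set of smaller dimension than $O$. After shrinking $O$, we may therefore assume that $\Phi^{-1}(X)$ has rank at least $r$ for all $X\in O$.

Let $\mathcal K$ be the span of the adjoints of the Kraus operators. For a subspace $L$, let $\mathcal KL$ be the span of its images under $\mathcal K$. Let $f(j)$ be the maximum of $\dim\mathcal KL$ over subspaces of dimension $j$; it is attained on a dense open subset of the Grassmannian. For $X\in O$ we have $\mathcal K\ker X\subseteq\ker\Phi^{-1}(X)$, and the kernels of these $X$ fill an open set. Hence $f(d-r)\le d-r$. Moreover $f(d)=d$, because a vector $\xi\perp\mathcal K\C^d$ satisfies $\Phi(\xi\xi^*)=0$.

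For a generic subspace $L$ of dimension $j-1$ and generic vectors $v,w$, the inequality
$$\dim\mathcal KL+\dim\mathcal K(L+\C v+\C w)\le\dim\mathcal K(L+\C v)+\dim\mathcal K(L+\C w)$$
reads $f(j-1)+f(j+1)\le2f(j)$. So $f$ is concave, with $f(0)=0$, $f(d)=d$ and $f(d-r)\le d-r$. Since $0<d-r<d$, it follows that $f(1)=1$.

Thus $\mathcal Ke_a\subseteq\C w_a$ for some vectors $w_a$, which form a basis since $f(d)=d$. Each $K\in\mathcal K$ is then determined by $K(e_1+\dots+e_d)$, and these vectors lie on one line. So $\dim\mathcal K=1$ and $\Phi$ is a unitary conjugation, a contradiction.
\end{proof}

\begin{theorem}\label{generic}
Fix $r_1,\dots,r_n\in\{1,\dots,d\}$, and suppose that more than $d^4$ of these numbers are less than $d$. In the manifold of POVMs with $\rank P_i=r_i$ for all $i$, those which are not clean form a nowhere dense set of measure zero.
\end{theorem}

\begin{proof}
Let $s>d^4$ be the number of indices with $r_i<d$, and put $D=\sum_i\dim\mathcal M_{r_i}$. The curves $(I+tH)P_i(I+tH)$, with $H$ Hermitian, show that the sum map on $\prod_i\mathcal M_{r_i}$ is a submersion at every POVM. So the POVMs with the given ranks form a manifold of dimension $D-d^2$.

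Consider the semialgebraic set of tuples $(\Phi,X_1,\dots,X_n)$ in which $\Phi$ is a channel other than a unitary conjugation and $X_i\in\Phi(M_d^+)\cap\mathcal M_{r_i}$. The channels form a set of dimension $d^4-d^2$. By Lemma~\ref{thin}, our set has dimension at most
$$d^4-d^2+D-s<D-d^2.$$
Its projection to the last $n$ coordinates contains every POVM with the given ranks which is not clean.
\end{proof}

We now turn to the problem of deciding whether a given POVM is clean. A \emph{correlation matrix} is a matrix $C\in M_d^+$ with ones on the diagonal, that is, the Gram matrix $C_{ab}=\langle k_a,k_b\rangle$ of a family of unit vectors. It has rank one exactly when these vectors are all parallel. We say that $C$ \emph{divides} $G\in M_d^+$ if $G=C\circ R$ for some $R\in M_d^+$, where $\circ$ is the entrywise product. In that case $R$ and $G$ have the same diagonal. If $k_a=(\lambda_{\alpha a})_\alpha$ and $D_\alpha=\operatorname{diag}(\lambda_{\alpha1},\dots,\lambda_{\alpha d})$, then
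$$C\circ X=\sum_\alpha D_\alpha XD_\alpha^*,$$
and some linear combination of the $D_\alpha$ is invertible.

\begin{proposition}\label{schur}
Let $P$ be a POVM on $\C^d$ with $n>d$ outcomes and $P'=\C I$. Suppose that $P_a$ is a positive multiple of $e_ae_a^*$ for $a=1,\dots,d$. Then $P$ is clean if and only if every correlation matrix which divides all of its effects has rank one.
\end{proposition}

\begin{proof}
Suppose that the condition on divisors holds, and let $P=\Phi(Q)$. By fact (1), for each $a\le d$ there is a vector $q_a\in\ran Q_a$ with
$$A_\alpha q_a=\lambda_{\alpha a}e_a,\qquad\sum_\alpha|\lambda_{\alpha a}|^2=1.$$
Some linear combination of the $A_\alpha$ sends every $q_a$ to a nonzero multiple of $e_a$, so the $q_a$ form a basis. Define $S$ by $Sq_a=e_a$. In the notation above, $A_\alpha=D_\alpha S$ and $\Phi(X)=C\circ(SXS^*)$. Thus $C$ divides every $P_i$, and so it has rank one. Then $\Phi$ can be written with one Kraus operator, which must be unitary. Hence $Q\preceq P$.

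Conversely, let $P$ be clean, and suppose that $P_i=C\circ R_i$ with $R_i\geq0$. Comparing diagonals gives $R_a=P_a$ for $a\le d$, so $T=\sum_iR_i$ is invertible. By fact (2) and Lemma~\ref{faithful}(b), each $D_\alpha TD_\beta^*$ is scalar. If $D$ is an invertible linear combination of the $D_\beta$, then every $D_\alpha$ is a multiple of $(TD^*)^{-1}$. Therefore $C$ has rank one.
\end{proof}

\begin{remark}
The number $d+1$ in Theorem~\ref{first} cannot be increased when $d\geq2$. Take small positive multiples of the matrices $e_ae_a^*$ and of the all-ones matrix, and complete them to a POVM by one or more invertible effects. Any correlation matrix dividing the all-ones matrix has entries of modulus one, and hence rank one. So this POVM is clean. Examples of this kind belong to the class treated by Kahn \cite{Kahn}.
\end{remark}

An effect of rank two can prescribe the angle between two of the vectors $k_a$. Given distinct indices $u,v,w$ and $\tau\in[0,1)$, define
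$$G^\tau_{uvw}=\begin{cases}
\tau(e_u+e_v)(e_u+e_v)^*+(1-\tau)(e_u+e_w)(e_u+e_w)^*,&\tau>0,\\
(e_u+e_w)(e_u+e_w)^*+(e_v+e_w)(e_v+e_w)^*,&\tau=0.
\end{cases}$$

\begin{lemma}\label{bar}
Let $C$ be the Gram matrix of unit vectors $k_a$. If $C$ divides $G^\tau_{uvw}$, then either $|\langle k_u,k_v\rangle|^2=\tau$, or $k_u,k_v,k_w$ are all parallel. Conversely, if $|\langle k_u,k_v\rangle|^2=\tau$, then $k_w$ can be chosen so that $C$ divides $G^\tau_{uvw}$, whatever the remaining vectors are.
\end{lemma}

\begin{proof}
Only the principal submatrices on $\{u,v,w\}$ matter. There $G^\tau_{uvw}$ is the Gram matrix of the vectors
$$g_u=(\sqrt\tau,\sqrt{1-\tau}),\quad g_v=(\sqrt\tau,0),\quad g_w=(0,\sqrt{1-\tau})$$
if $\tau>0$, and of $g_u=(1,0)$, $g_v=(0,1)$, $g_w=(1,1)$ if $\tau=0$. In both cases $g_w=g_u\pm g_v$ and $|\langle g_u,g_v\rangle|^2=\tau\|g_u\|^2\|g_v\|^2$.

Suppose that $G^\tau_{uvw}=C\circ R$, and write the corresponding submatrix of $R$ as the Gram matrix of nonzero vectors $r_u,r_v,r_w$. The vectors $k_a\otimes r_a$ have the same Gram matrix as the $g_a$, so
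$$k_w\otimes r_w=k_u\otimes r_u\pm k_v\otimes r_v.$$
The right side is an elementary tensor only if $k_u,k_v$ are parallel or $r_u,r_v$ are parallel. In the first case $k_w$ is parallel to $k_u$ as well. In the second case $|\langle k_u,k_v\rangle|^2=\tau$.

For the converse, choose scalars $r_u,r_v$ so that $r_uk_u,r_vk_v$ have the same Gram matrix as $g_u,g_v$. Write $r_uk_u\pm r_vk_v=r_wk_w$ with $k_w$ a unit vector, and let $R$ be the Gram matrix of $r_u,r_v,r_w$, extended by zeros.
\end{proof}

The class $\exists\R$ consists of the decision problems which reduce, by polynomial time many-one reductions, to the solvability over $\R$ of a finite system of polynomial equations and inequalities with integer coefficients. It contains $\mathrm{NP}$. The complements of these problems form the class $\forall\R$. Call a finite graph \emph{realizable} if there are points $\zeta_a\in\C$, one for each vertex and not necessarily distinct, with $|\zeta_a-\zeta_b|=1$ for every edge $ab$. Schaefer \cite{Schaefer} proved that deciding whether a graph is realizable, as a planar linkage with bars of unit length, is $\exists\R$-complete.

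\begin{theorem}\label{hard}
The problem of deciding whether a POVM with entries in $\mathbb Q(i)$ is clean is $\forall\R$-complete. It remains so for POVMs whose effects are real and have rank at most two. In particular, it is $\mathrm{coNP}$-hard.
\end{theorem}

\begin{proof}
We first check that failure of cleanness is in $\exists\R$. Channels $\Lambda$ correspond to their Choi matrices $J\geq0$, whose partial trace over the first factor is $I$, and $\tr(Y\Lambda(X))=\tr(J(X^T\otimes Y))$. The set of tuples $\Lambda(P)$ is compact and convex. By separation and semidefinite duality (the point $J=I/d$ is strictly feasible), $Q\not\preceq P$ if and only if there are Hermitian matrices $Y_i$ and $Z$ with
$$I\otimes Z\geq\sum_iP_i^T\otimes Y_i,\qquad\tr Z<\sum_i\tr(Y_iQ_i).$$
So $P$ fails to be clean exactly when there exist a POVM $Q$, Kraus operators of a channel sending $Q$ to $P$, and matrices $Y_i,Z$ as above. Writing each positive matrix as $LL^*$ turns this into a polynomial system of polynomial size.

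For hardness, let $\Gamma$ be a graph on $\{1,\dots,m\}$. We may assume that it is simple and has at least two edges, so that $m\geq3$. We construct a POVM which fails to be clean exactly when $\Gamma$ is realizable.

Let $f_0,f_1,\dots,f_m$ be orthonormal vectors, put $s=f_1+\dots+f_m$, and let
$$F=\{f_a:1\le a\le m\}\cup\{f_a-f_b:1\le a<b\le m\}\cup\{s\}.$$
For $g,h\in F$ let $\tau(g,h)=|\langle g,h\rangle|^2/(\|g\|^2\|h\|^2)$. This number is rational, and it is less than $1$ if $g\neq h$. Take a new symbol $\star$. The following pairs in $F\cup\{\star\}$ will be called \emph{bars}, and each is assigned a value:
\begin{itemize}
\item each pair of distinct $g,h\in F$, with value $\tau(g,h)$;
\item the pair $\star,\,f_a-f_b$, with value $m^{-4}$, for each edge $ab$ of $\Gamma$ with $a<b$;
\item the pair $\star,\,s$, with value $0$.
\end{itemize}
Let $N$ be the number of bars. Index the basis of $\C^d$ by $F\cup\{\star\}$ together with one auxiliary index for each bar.

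For a bar $u,v$ with value $\tau$ and auxiliary index $w$, take as effects the matrix $G^\tau_{uvw}/(9N)$ and the three conjugates of it obtained by changing the sign of one of $e_u,e_v,e_w$. These four matrices have rank two, they have the same divisors, and their sum is diagonal. The sum over all bars is diagonal with entries at most $8/9$. We complete the family to a POVM $P$ by adding a positive multiple of each diagonal matrix unit.

The POVM $P$ has rational entries, can be computed in polynomial time, and has $d+4N$ outcomes. An element of $P'$ is diagonal, and its entries agree on the three indices belonging to any bar, so $P'=\C I$. By Proposition~\ref{schur}, it remains to prove that $\Gamma$ is realizable if and only if the effects have a common divisor $C$ of rank greater than one. Every correlation matrix divides the diagonal effects, so only the bars need to be considered.

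Suppose that $(\zeta_a)$ realizes $\Gamma$. Translating each component of $\Gamma$, we may assume that $|\zeta_a|\le m$. Subtracting the mean, we obtain a realization with $\sum_a\zeta_a=0$ and $\sum_a|\zeta_a|^2\le m^3$. Put
$$x=\sqrt2\,m^{-2}\sum_{a=1}^m\zeta_af_a,$$
so that $\|x\|^2\le2/m<1$. Let $k_\star=x+(1-\|x\|^2)^{1/2}f_0$, and let $k_g=g/\|g\|$ for $g\in F$. Then $|\langle k_u,k_v\rangle|^2$ equals the assigned value on every bar. Lemma~\ref{bar} supplies the auxiliary vectors, and the resulting Gram matrix is a common divisor of rank at least $m$.

Conversely, let $C$ be a common divisor of rank greater than one, and write it as the Gram matrix of unit vectors $k_u$. We distinguish two cases.

\smallskip
\noindent\textbf{Case (i):} two of the vectors $k_g$, $g\in F$, are parallel. Let $K$ be the set of all members of $F$ whose vectors are parallel to these two. Say that $y\in F$ \emph{separates} $g$ and $h$ if $\tau(y,g)\neq\tau(y,h)$. If $y\notin K$ and $g,h\in K$, then Lemma~\ref{bar} gives
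$$\tau(y,g)=|\langle k_y,k_g\rangle|^2=|\langle k_y,k_h\rangle|^2=\tau(y,h).$$
So $K$ contains every element of $F$ which separates two of its members.

Distinct elements of $F$ have distinct supports with respect to $f_1,\dots,f_m$, so some $f_a$ lies in $K$. Another member of $K$ has an index $b\neq a$ in its support, and hence $f_b\in K$. If $c\neq a,b$, the element $\pm(f_a-f_c)$ of $F$ separates $f_a$ and $f_b$, and $f_c$ in turn separates this element from $f_a$. Thus all of $f_1,\dots,f_m$ lie in $K$. Each difference in $F$ separates two of them, and $s$ separates $f_1$ from $f_1-f_2$. Therefore $K=F$.

Since the bars at $\star$ carry two different values, Lemma~\ref{bar} now forces $k_\star$ to be parallel to the vectors $k_g$. By the same lemma, so are all the auxiliary vectors. Then $C$ has rank one, so this case does not occur.

\smallskip
\noindent\textbf{Case (ii):} no two of the vectors $k_g$, $g\in F$, are parallel. By Lemma~\ref{bar}, $|\langle k_g,k_h\rangle|^2=\tau(g,h)$ for all $g,h\in F$. The vectors $k_{f_a}$ are thus orthonormal, and $|\langle k_s,k_{f_a}\rangle|^2=1/m$ for each $a$. Multiplying them by scalars of modulus one, we obtain orthonormal vectors $\ell_a$ with $k_s=m^{-1/2}\sum_a\ell_a$. Similarly $k_{f_a-f_b}$ lies in the span of $\ell_a$ and $\ell_b$. It is orthogonal to $k_s$, so it is parallel to $\ell_a-\ell_b$.

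For each edge $ab$, Lemma~\ref{bar} shows that $\frac12|\langle k_\star,\ell_a-\ell_b\rangle|^2$ is $m^{-4}$ or $1$. If it were $1$ for one edge, it would be $0$ or $1/4$ for any other edge, which is impossible. Hence it is always $m^{-4}$, and
$$\zeta_a=\frac{m^2}{\sqrt2}\,\langle k_\star,\ell_a\rangle$$
is a realization of $\Gamma$.
\end{proof}

\begin{remark}
The rank bound in Theorem~\ref{hard} is best possible, by Proposition~\ref{known}. Condition (ii) of Theorem~\ref{local}, on the other hand, can be tested in polynomial time, since $\mathfrak A(P)$ is the solution space of a linear system. The difficulty of recognizing clean POVMs therefore comes entirely from those which are locally clean but not clean.
\end{remark}

\end{document}
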